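\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\bud}{bud}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}{\overline}

\title{Covering orthogonal polygons with holes by $r$-stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum $r$-star cover of an orthogonal polygon with one hole can be found in
polynomial time, and its size is the fractional optimum rounded up. With $n$
vertices and $h$ holes, it can be found in $n^{\cO(h^2+h\log n)}$ time.
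\end{abstract}

\section{Introduction}

Let $P$ be an orthogonal polygon, regarded as a closed region. Two points are
\emph{$r$-visible} to each other if both belong to a non-degenerate
axis-parallel rectangle inside $P$. An \emph{$r$-star} is a region all of whose
points are $r$-visible to one of them, its \emph{guard}. The $r$-star cover
problem asks for the fewest $r$-stars whose union is $P$.
Keil~\cite{Keil} solved it for horizontally convex polygons in 1986. The first
polynomial algorithm for all simple polygons relied on perfect graphs.

\begin{theorem}[Worman and Keil~\cite{WK}]
For a simple orthogonal polygon with $n$ vertices, the problem is solvable in
$\tilde\cO(n^{17})$ time.
\end{theorem}

A greedy sweep later reduced the exponent drastically.

\begin{theorem}[Mezei~\cite{Mezei}]\label{thm:mezei}
For a simple orthogonal polygon with $n$ vertices, the problem is solvable in
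$\cO(n^2)$ time.
\end{theorem}

Behind both results is a min-max equality: the optimum equals the largest number
of points no two of which are seen by one guard. A single hole destroys this
equality, since a thin corridor can close up into an odd cycle. If the number of
holes is unrestricted, the problem is NP-hard~\cite{IK,BM}. The positive result
closest to ours restricts the width of the polygon. Extend the two sides at each
reflex vertex until they hit the boundary, and call $P$ \emph{$K$-thin} if the
dual graph of this subdivision has no induced $(K+1)\times(K+1)$ grid.

\begin{theorem}[Biedl and Mehrabi~\cite{BM}]
For $K$-thin orthogonal polygons with $h$ holes, the problem is fixed-parameter
tractable in $h+K$.
\end{theorem}

One room with a staircase wall can make $K$ linear in $n$. For polygons of
unrestricted width, the complexity of the problem has, to our knowledge, been
open even for one hole.

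\paragraph{Contribution.}
We remove the hypothesis of simplicity from Theorem~\ref{thm:mezei}. Let
$\tau(P)$ be the optimum. Let $\tau^*(P)$ be the least total weight of a system
of non-negatively weighted guards that sees every point with weight at least~$1$.

\begin{theorem}\label{thm:main}
Let $P$ be an orthogonal polygon with $n$ vertices and $h\ge1$ holes.
\begin{enumerate}
\item[\rm(a)] If $h=1$, then $\tau(P)=\lceil\tau^*(P)\rceil$, and a minimum
$r$-star cover can be computed in polynomial time.
\item[\rm(b)] For every $h$, a minimum $r$-star cover can be computed in
$n^{\cO(h^2+h\log n)}$ time.
\end{enumerate}
\end{theorem}

In particular, no fixed number of holes makes the problem NP-hard, unless all of
NP can be solved in quasi-polynomial time. We do not obtain polynomial time for
fixed $h\ge2$, and we make no attempt to match the quadratic bound in~(a).

The proof has three parts. Theorem~\ref{thm:potential} replaces the guards by an
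integer potential on the universal cover of $P$. For one hole the potential is
governed by difference constraints, which gives~(a). For more holes,
Theorem~\ref{thm:zones} lists the possible values of the potential near the
places where the cover branches. Section~\ref{sec:two} then reduces the
remaining conditions to 2-SAT.

Several ingredients have predecessors. The two trees of
Section~\ref{sec:prelim} are the $R$-trees of Gy\H{o}ri et al.~\cite{GHKS}, used
as in~\cite{Mezei}, and Lemma~\ref{lem:perfect} extends the approach
of~\cite{WK}. Rounding up through difference constraints is the method of
Bartholdi, Orlin and Ratliff~\cite{BOR} for circular-ones matrices. Guessing a
bounded amount of global data and then solving for a potential follows
Schrijver~\cite{Sch}. Our orientations are modelled on tangles~\cite{RS}.

\section{Preliminaries and the universal cover}\label{sec:prelim}

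The axis-parallel lines through the vertices divide $P$ into open rectangles,
open segments and points. Replace each of these by a unit square, a \emph{cell},
keeping their arrangement. This gives a polyomino with $N=\cO(n^2)$ cells and $h$
holes, without pinch points. Two cells \emph{see} each other if the rectangle
they span lies in the polyomino. A guard covers the closure of one of the open
rectangles if the corresponding cells see each other, and otherwise it sees no
point of that open rectangle. Hence it suffices to solve the following problem:
\emph{given a set $\Omega$ of target cells, choose the fewest cells that together
see all of $\Omega$.} The $r$-stars are then read off in polynomial time.

Let $X$ be the universal cover of the polyomino and $\Lambda$ its deck group.
Images under $\Lambda$ are \emph{translates}, and the boundary of $X$ is the
\emph{wall}. We regard $X$ as a set of cells and write $\ol U=X\setminus U$. A
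\emph{row} or \emph{column} is a maximal horizontal or vertical run of cells;
both are \emph{lines}. The common segment of two adjacent parallel lines is a
\emph{chord}. A chord cuts $X$ into two \emph{halves}, and a set \emph{crosses}
the chord if it meets both. If two perpendicular chords cross, the intersection
of a half of each is a \emph{quadrant}.

The rows and horizontal chords are the vertices and edges of a tree $T_H$.
Likewise, the columns and vertical chords form a tree $T_V$. The group $\Lambda$
acts freely on both. For a line or chord $s$, the perpendicular lines that meet
or cross $s$ form a path $\Gamma(s)$. A chord \emph{hangs off} a subtree if
exactly one of its two lines is in the subtree; we say the same of its half
on the far side.

A set is \emph{convex} if it is an intersection of halves, that is, if it
consists of the cells with row in a given subtree of $T_H$ and column in a given
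subtree of $T_V$. The adjacency graph of the cells is the graph of a CAT(0)
square complex, hence a median graph~\cite{Chepoi}. We use three standard
consequences. Convex sets are connected. Two disjoint convex sets are separated
by a chord. Finitely many pairwise intersecting convex sets have a common cell.

For a cell $p$ with row $r$ and column $v$, the \emph{star} $V(p)$ is the convex
set with rows $\Gamma(v)$ and columns $\Gamma(r)$. It projects bijectively onto
the set of cells that see the image of $p$. We call $r$ and $v$ its \emph{own}
row and column, and we call it a \emph{target star} if $p$ lies over $\Omega$.
Note that a star crosses a horizontal chord only if its own column does.

\begin{definition}
A \emph{neck} is a rectangle $R$ of cells whose boundary meets the wall in two
opposite corners and nowhere else. The two components of $\ol R$ are
\emph{elbows}; each is the union of halves of two crossing chords. The complement
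of an elbow is a \emph{wedge}; it is the quadrant formed by $R$ and the other
elbow. Halves, elbows and wedges are \emph{blocks}. The \emph{body} of a wedge is
the elbow just mentioned; every other block is its own body.
\end{definition}

Up to translation there are $\cO(N)$ blocks. Call stars and halves
\emph{objects}. An elbow is a union of two intersecting objects. A wedge is the
union of the two halves of its body and the star of the cell of its body that
touches the neck diagonally. Thus every block is a \emph{connected union} of
objects, meaning one whose intersection graph is connected. The next three lemmas
are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:windows}
{\rm(a)} The components of $\ol{V(p)}$, called the \emph{windows} of $p$, are
halves or elbows.
{\rm(b)} Every quadrant contains pairwise disjoint blocks such that each line and
each block inside the quadrant lies in one of them.
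\end{lemma}

\begin{lemma}\label{lem:bridge}
Let two disjoint objects cross the same chord. If both meet a connected union of
objects lying on one side of the chord, then one object of the union meets both.
\end{lemma}

\begin{lemma}\label{lem:perfect}
The intersection graph of any finite family of stars and blocks is perfect.
\end{lemma}

\section{Packings and potentials}\label{sec:pot}

A \emph{packing} is a finite family of pairwise disjoint blocks, its
\emph{members}, that leaves only a finite \emph{remainder} uncovered. The windows
of a cell $p$ form a packing $\cP_p$. A line is \emph{free} if it lies in no
member. If the packing is not a complementary pair $\{U,\ol U\}$, its
\emph{frame} is the complement of the union of the bodies of its members.

\begin{lemma}\label{lem:frame}
The frame $C$ is non-empty, finite and convex. The lines meeting it are exactly
the free lines, and the bodies are the components of $\ol C$.
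\end{lemma}
\begin{proof}
For a member $U$, the complement of its body is the convex set whose lines are
those meeting $\ol U$. The sets $\ol U$ intersect pairwise, so the Helly property
shows that $C$ is non-empty and meets exactly the free lines. It differs from the
remainder only by necks. Finally, let a cell be adjacent to the body of $U$
across a horizontal chord, say. Its column meets both $U$ and $\ol U$, so it is
free. If its row were in another member, that member would contain the other half
of the chord and would equal $\ol U$. So the cell is in $C$.
\end{proof}

Suppose that every member of $\cP$ is contained in a block $Y$ or in $\ol Y$. Put
$\cP|Y=\{\ol Y\}\cup\{U\in\cP: U\subseteq Y\}$. If neither $Y$ nor $\ol Y$ is a
member, then $Y$ \emph{splits} $\cP$ into $\cP|Y$ and $\cP|\ol Y$. Only finitely
many blocks split $\cP$, and fewer split each part, so repeated splitting
terminates. The following lemma is proved in Appendix~\ref{app:B}.

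\begin{lemma}\label{lem:node}
If no block splits a packing, and it is not a complementary pair, then its frame
is a rectangle.
\end{lemma}

A packing is \emph{local} if its frame is a rectangle, or if it is $\cP_p$ for a
target $p$. By Lemma~\ref{lem:frame}, a rectangle is the frame of at most $16$
packings: the only choice is between an elbow and a wedge at each corner. So
there are $\cO(N^2)$ local packings up to translation. The frame of a local
packing does not meet two translates of a line. Consequently, no local packing
contains two translates of a block.

\begin{definition}
Let $\mu$ be a $\Lambda$-invariant function on the cells, with sum $k$ over the
polyomino. Let $\pi$ be a $\Lambda$-invariant function on the blocks with
$\pi(\ol U)=-\pi(U)$. The \emph{budget} of a packing $\cP$ with remainder $Z$ is
\[
 \bud(\cP)=\mu(Z)-\sum_{U\in\cP}\pi(U).
\]
We call $\pi$ a \emph{potential of mass $k$} if all local packings have budget at
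least $0$, and $\bud(\cP_p)\ge1$ for every target $p$. Unless stated otherwise,
$\mu$ and $\pi$ are integral.
\end{definition}

Budgets add up under splitting, so by Lemma~\ref{lem:node} every packing has a
non-negative budget. If every member of $\cP$ is inside a member of $\cQ$, then
\begin{equation}\label{eq:mono}
 \bud(\cP)=\bud(\cQ)+\sum_{Y\in\cQ}\bud(\cP|Y)\ \ge\ \bud(\cQ).
\end{equation}
Applying the equality with $\cQ=\cP_p$ and using induction, we see that
$\bud(\cP)$ is at least the size of any family of disjoint target stars in the
remainder of $\cP$.

A \emph{filling} of a block $U$ is a finite family of pairwise disjoint target
stars and blocks $W_i$ inside $U$, with $U\setminus\bigcup W_i$ finite. Its
\emph{value} is the number of its stars plus
$\sum\pi(W_i)-\mu(U\setminus\bigcup W_i)$. By the previous paragraph, the value is
at most $\pi(U)$. The filling is \emph{exact} if equality holds. A local packing
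containing $\ol U$ gives a \emph{local filling} of $U$: take its other members,
together with $V(p)$ if it is the packing of a target $p$.

\begin{lemma}\label{lem:tight}
Let $\cZ$ be a $\Lambda$-invariant set of blocks without a complementary pair.
Suppose that each $U\in\cZ$ has a filling whose blocks and their complements are
outside $\cZ$. Then a real or integral potential can be lowered on $\cZ$ (and
raised on the complements) so that each $U\in\cZ$ has an exact local filling.
\end{lemma}
\begin{proof}
The given fillings bound the values from below. Among the potentials obtainable
in this way, minimize the sum of $\pi$ over representatives of the orbits in
$\cZ$. If $U$ has no exact local filling, every local packing containing $\ol U$
satisfies its inequality strictly. No such packing contains a second translate of
$\ol U$. So $\pi$ can be lowered on the orbit of $U$, by $1$ in the integral case,
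a contradiction.
\end{proof}

Apply this to the finite blocks, with empty fillings. Afterwards $\pi(U)$, for
finite $U$, is the largest value of a local filling, and such fillings involve
only smaller blocks. Thus \emph{we may assume that $\pi$ takes prescribed integer
values on the finite blocks, computable in polynomial time.} The remaining
unknowns belong to \emph{essential} blocks, those for which both $U$ and $\ol U$
are infinite.

\section{Constructing a cover from a potential}

\begin{theorem}\label{thm:potential}
The targets can be seen by at most $k$ guards if and only if there is a potential
of mass $k$. If so, there is one with $\mu$ concentrated on a prescribed cell and
$|\pi|\le kN$. A fractional cover of weight at most $k$ gives a real potential
with the same $\mu$.
\end{theorem}
\begin{proof}
Given a cover, integral or fractional, pad it to weight $k$. Move each guard to
the prescribed cell along a simple path, and lift the paths to $X$. Let $\pi(U)$
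be the net weight leaving $U$. The budget of a packing is then the weight of the
guards in its remainder, so $\pi$ is a potential.

For the converse, note first that the mass of a potential is non-negative.
Indeed, the halves hanging off one row form a packing, and the budgets of these
packings, summed over the orbits of rows, add up to $k$. So it suffices to do the
following when $\Omega\ne\emptyset$: find a guard, and a potential of mass $k-1$
for a target set that contains all the targets not seen by this guard.

An \emph{orientation} $\beta$ chooses one block from each complementary pair so
that the chosen blocks intersect pairwise. It \emph{points into} a packing if it
chooses no member. Fix a target $p$. We claim that some orientation points into
$\cP_p$ and into no packing of budget $0$.

By compactness, it is enough to treat finitely many packings, and a finite set of
blocks that contains their members and is closed under complements. Take a finite
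subtree of $T_H$ containing all rows that meet one of the remainders or touch the
boundary of one of the blocks. Let $\cP_0$ be the packing of the halves hanging
off it. Put $b_0=\bud(\cP_0)$ and $w(U)=\bud(\cP_0|U)\ge0$. Then
$w(U)+w(\ol U)=b_0$. For pairwise disjoint $U_i$, the number $b_0-\sum w(U_i)$ is
the budget of the packing formed by the $U_i$ and the members of $\cP_0$ outside
them, so it is non-negative.

In a perfect graph with non-negative integer weights, if every stable set has
weight at most $b_0$, then there are $b_0$ cliques covering each vertex at least
as often as its weight~\cite{Lov}. Apply this with Lemma~\ref{lem:perfect}. Since
$w(U)+w(\ol U)=b_0$, each clique contains exactly one of $U$ and $\ol U$, and
exactly $w(U)$ cliques contain $U$. Hence exactly $\bud(\cP)$ of the cliques point
into each packing $\cP$ under consideration. The claim follows.

Direct every edge of $T_H$ and $T_V$ towards the half chosen by $\beta$. No vertex
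has two outgoing edges, and no half disjoint from $V(p)$ is chosen. So there are a
row $r$ and a column $v$ towards which all edges are directed. They meet, for
otherwise a chosen half hanging off $\Gamma(r)$ would be disjoint from the chosen
halves containing $r$, although it lies in a half hanging off $r$. Let $g$ be
their common cell.

If $r$ or $v$ lies in a block, then so does a chosen half, and the block is
chosen. Therefore, if $\beta$ points into a local packing, then $g$ is in its
frame. In particular, at most one translate of $\beta$ points into any local
packing. Subtract $1$ from $\mu$ on the orbit of $g$, and set
\[
 \pi'(U)=\pi(U)-\sum_{\gamma\in\Lambda}
   \bigl([U\in\gamma\beta]-[\gamma g\in U]\bigr).
\]
The sum is finite, since a term vanishes unless $\gamma r$ meets both $U$ and
$\ol U$. This lowers the budget of each packing by the number of translates of
$\beta$ pointing into it. So all local budgets remain non-negative. If the budget
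of $\cP_q$ drops, then $V(q)$ contains a translate of $g$, and we delete $q$ from
the targets. We have obtained the required potential of mass $k-1$.
\end{proof}

It remains to decide whether a potential exists. The guards can then be found one
by one: if the optimum is $k$, try all cells until the targets not seen by the
cell can be covered by $k-1$ guards.

\section{Covering a polygon with one hole}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Here $\Lambda\cong\mathbb Z$, so $X$ has two ends, both fixed by $\Lambda$. An
essential block contains exactly one of them. Take as unknowns the values of
$\pi$ on the orbits of essential blocks containing the first end. A local packing
has either no essential member, or one for each end. So each inequality involving
unknowns has the form $\pi(U)-\pi(U')\le c$ with an integer $c$. The Bellman--Ford
algorithm decides such a system in polynomial time. Moreover, the system has an
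integral solution whenever it has a real one. With $k=\lceil\tau^*(P)\rceil$,
Theorem~\ref{thm:potential} therefore gives $\tau(P)\le k$. The reverse inequality
is trivial.
\end{proof}

\section{Determining the potential on the zones}\label{sec:zones}

Now let $h\ge2$. All definitions below are also used with rows and columns
exchanged. The horizontal chords with essential halves form the \emph{core} of
$T_H$. A \emph{branch row} is incident with at least three of them. Since
$T_H/\Lambda$ has cycle rank $h$, there are, up to translation, $\cO(h)$ pairs
consisting of a branch row $r_0$ and a core chord $e_1$ incident with it.

\begin{definition}
From such a pair, follow the core $r_0,e_1,r_1,\dots,e_\ell,r_\ell$, and put
$J_i=\Gamma(r_0)\cap\Gamma(r_i)$. Stop at the first $\ell\ge1$ for which $r_\ell$
is a branch row or $J_\ell=\emptyset$. This path is a \emph{cone} with \emph{base}
$r_0$. Let $D_i$ be the half of $e_i$ not containing $r_0$. The chord $e_i$ is
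\emph{west-closed} if no column crossing it lies west of $J_{i-1}$;
\emph{east-closed} is defined likewise.

Going down from $\ell$, cut the indices into \emph{stretches}, each a shortest
interval with a west-closed and an east-closed chord. This exhausts the indices,
as $e_1$ is closed on both sides. An index is \emph{late} if it is in one of the
last $23$ stretches, or if there are fewer than $23$. If there are at least $23$,
let $S_1,\dots,S_{23}$ be the last ones in increasing order, and let
$a_j=\min S_j$. The \emph{zone} of the cone then consists of the blocks $U$ with
$D_{a_1}\subseteq U\subseteq D_1$.
\end{definition}

We will show that the late stretches let little information through. This needs
a lemma on disjoint stars along a fixed column $v_0$. Order the rows of $v_0$
along it, and consider only stars whose own column is not $v_0$. A \emph{bar} is
a star that meets $v_0$. Its own row, denoted by $\rho(\cdot)$, is a row of $v_0$.
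A \emph{lane} is a finite family of pairwise disjoint stars.

Given two lanes, a \emph{step} over a chord $e$ crossed by $v_0$ is a pair of bars
$a,b$ with $\rho(a)<e<\rho(b)$, of one of two kinds. Either $a$ and $b$ are in
different lanes and meet, or they are in the same lane and both meet a star of
the other lane that is not a bar. That star is the \emph{link} of the step. A
star common to both lanes counts as two. A \emph{round} of a set of lanes is an
interval of rows containing the own row of a bar of each lane. The proof of the
next lemma is postponed to Appendix~\ref{app:C}.

\begin{lemma}\label{lem:lanes}
Suppose that $m$ lanes have four disjoint rounds within $L$ consecutive rows of
$v_0$. Suppose that any two of the lanes have two disjoint steps over each chord
that is crossed by $v_0$ and incident with one of these rows. Then
$m=\cO(\log L)$.
\end{lemma}

\begin{theorem}\label{thm:zones}
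In time $N^{\cO(h\log N)}$ one can list assignments of values to the blocks of
all zones with the following property. If there is a potential of mass $k\le N$,
then there is one with polynomially bounded values, and with the prescribed
values on finite blocks, that agrees with a listed assignment.
\end{theorem}
\begin{proof}
We treat the $\cO(h)$ cones in turn. A block is \emph{settled} if it, or its
complement, is finite or is a translate of a block in an earlier zone. It
suffices to change $\pi$, keeping the settled values, so that its restriction to
the current zone is one of $N^{\cO(\log N)}$ functions that can be listed from
those values.

Put $t=a_{23}-1$ and fix a column $v_0\in J_t$. The set $D_1\setminus D_{t+1}$ is
finite and contains no two translates of a cell. A column inside $D_1$ misses
$r_0$. So if it crosses a west-closed $e_i$ with $i\le t$, then it lies east of
$v_0$, and symmetrically. Hence
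\begin{equation}\label{eq:short}
\text{no column or star inside $D_1$ crosses all chords of any of }S_1,\dots,S_{22}.
\end{equation}

Apply Lemma~\ref{lem:tight} to the translates of the unsettled blocks $U$ with
$D_t\subseteq U\subseteq D_1$, using the filling $\{D_{t+1}\}$. Its hypotheses
hold because only the identity preserves the maximal branch-free core path through
$e_1$. The values remain polynomially bounded.

Let $U$ be in the zone. Start with the filling $\{U\}$, and keep replacing finite
blocks, and unsettled blocks containing $D_t$, by their exact local fillings. We
end with an exact filling $\cF$ of $U$. One possibility is that $\cF$ consists of
stars and a single settled block containing $D_t$. The best value of such a
filling is computable from the settled values, since maximum stable sets in
perfect graphs can be found in polynomial time~\cite{GLS}.

Otherwise each block $W$ of $\cF$ is infinite and does not contain $D_t$. Then
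$W\subseteq D_{a_{22}}$. Indeed, if not, both $W$ and $\ol W$ meet all rows
incident with the chords of $S_{22}$. But a block contains a column meeting all
rows that meet both the block and its complement, contradicting~\eqref{eq:short}.

\medskip\noindent\emph{Cutting the filling.}
We choose a set $\cA$ of target stars, from a polynomial list, such that
\begin{enumerate}
\item[(i)] $\cA$ contains every target star disjoint from $D_{a_{19}}$;
\item[(ii)] the elements of $\cF\setminus\cA$ lie in $D_{a_{19}}$ and are
disjoint from all stars of $\cA$.
\end{enumerate}
Suppose first that a bar of $\cF$ meets a row incident with a chord of $S_{20}$.
By~\eqref{eq:short} it lies in $D_{a_{19}}\setminus D_{a_{22}}$. Let $\cA$ consist
of the target stars in its window containing $r_0$.

Otherwise take a west-closed $e_i$ and an east-closed $e_j$ with $i,j\in S_{20}$.
A star that is not a bar lies in a half hanging off $v_0$ to the west or to the
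east. Let $\cA$ consist of the target stars that are western and miss $D_i$, or
eastern and miss $D_j$, or bars and miss $D_i\cup D_j$. In $\cF\setminus\cA$, the
western stars lie in $D_i$, the eastern ones in $D_j$, and everything else in
$D_i\cap D_j$. This gives (ii).

Let $c$ be the value of $\cF\setminus\cA$ as a filling of $D_{a_1}$, and call
$\sigma=(\cA,c)$ the \emph{type} of $\cF$. There are polynomially many possible
types. For $U'$ in the zone, let $\alpha(\cA,U')$ be the largest number of
disjoint stars of $\cA$ inside $U'$, and put
\[
 g_\sigma(U')=c+\alpha(\cA,U')-\mu(U'\setminus D_{a_1}).
\]
This is computable in polynomial time. By (ii), $g_\sigma\le\pi$ on the zone, with
equality at $U$. Let $\Sigma$ be a minimal subset of the occurring types whose
functions have the same pointwise maximum as all of them. It remains to prove
$|\Sigma|=\cO(\log N)$, for then we can list all candidates for $\Sigma$.

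\medskip\noindent\emph{Bounding the number of types.}
Each $\sigma\in\Sigma$ is strictly best in $\Sigma$ at some block $U_\sigma$. Let
$I_\sigma$ be a lane attaining $\alpha(\cA_\sigma,U_\sigma)$. For
$\sigma\ne\sigma'$, consider the bipartite intersection graph of $I_\sigma$ and
$I_{\sigma'}$. Call a star an \emph{entry} if it is not in
$\cA_\sigma\cap\cA_{\sigma'}$, and an \emph{exit} if it is not inside
$U_\sigma\cap U_{\sigma'}$.

Suppose that deleting at most one star separates the entries from the exits.
Exchange the two lanes on the components that contain an exit. This shows
\[
 g_\sigma(U_{\sigma'})+g_{\sigma'}(U_\sigma)\ge
 g_\sigma(U_\sigma)+g_{\sigma'}(U_{\sigma'})-1,
\]
whereas the two strict optimalities force a loss of at least $2$. By Menger's
theorem, there are two disjoint paths from entries to exits. We take each to be
induced. Entries meet $D_{a_{19}}$ and exits meet $\ol{D_{a_1}}$, so both paths
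cross all chords of $S_1,\dots,S_{18}$.

In each stretch, a path passes from a star crossing a west-closed chord to a star
crossing an east-closed chord. Their own columns are on opposite sides of $v_0$,
so a shortest such subpath contains a bar. By~\eqref{eq:short}, the own row of
this bar lies within this stretch or the two neighbouring ones. Group the $18$
stretches into six consecutive triples. Then each path has a bar with own row
strictly between the first and last chords of each triple. So, for each triple,
all lanes but at most one have such a bar.

By Lemma~\ref{lem:bridge}, consecutive bars of an induced path either meet or are
joined by a single link. The first and last triples therefore give two disjoint
steps over every chord of the middle four. These four triples are rounds for all
but four of the lanes. Lemma~\ref{lem:lanes} finishes the proof.
\end{proof}

\section{Reducing the inequalities to two variables}\label{sec:two}

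Let $i$ be a late index of a cone. If $e_i$ is east-closed and $r_{i-1}$ extends
west of $J_{i-1}$, the chord through which it leaves $J_{i-1}$ westwards is a
\emph{pocket chord}. The same applies with east and west exchanged. Apart from
its first index, a stretch has closed chords of one kind only. Moreover, the
western pocket chord does not change across a chord that is not west-closed. So a
stretch yields boundedly many pocket chords. Let $T^*\subseteq T_V$ be the union
of the pocket chords and the paths $\Gamma(r)$ of all branch rows $r$.

\begin{definition}
The following chords, and their counterparts with rows and columns exchanged, are
\emph{special}:
the pocket chords; the first chord of each late stretch; and any two distinct
edges of $T^*$ that leave a column on the same side. A block is \emph{active} if
it is essential, it is not in a zone, and its body has a non-special chord.
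\end{definition}

Up to translation, $T^*$ is a union of $\cO(h)$ paths in a graph of cycle rank
$h$. So it has $\cO(h)$ edges at ends of these paths or at vertices of degree at
least $3$. Thus there are $\cO(h)$ special chords. It follows that only
$\cO(h^2)$ orbits of essential blocks are neither active nor in a zone.

Consider a local packing with at least three essential members. Let $A$ and $B$
be the paths of rows and of columns of its frame. The chords of a body are called
north, south, east or west chords, according to the side of the frame they bound.

The body of an essential member $U$ contains an essential half hanging off $A$.
Fix one, and call the row it hangs from the \emph{anchor} of $U$. If the body has
a vertical chord $f$, then it contains the half of $f$, which meets the chosen
half. So the anchor crosses $f$.

Since three essential halves hang off $A$, the path $A$ contains a branch row.
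Let $r_0$ be the one nearest to the anchor. The chosen half is then $D_i$ in a
cone with base $r_0$, and the anchor is $r_{i-1}$. We call $r_0$ the base of $U$.
It lies between the anchor of $U$ and the anchor of any other essential member,
possibly coinciding with one of them.

Call $U$ \emph{western} if its body has a west chord, or if the frame is a star
and $U$ is a half of a horizontal chord lying west of the own column. Then $e_i$
is east-closed. If, in addition, $r_0$ does not cross the west chord, or there is
none, then $D_i\subseteq U\subseteq D_1$; in this case $i$ is late if $U$ is
active. This proves the following.
\begin{itemize}
\item[$(*)$] \emph{Let $U$ be active and western. Let its anchor leave a column
$u\in B$ of its base westwards, through a chord $f'$. If $U$ has a west chord,
assume that $f'$ is this chord or lies on the way to it. Then the base crosses
$f'$, or $f'$ is a pocket chord. In either case $f'\in T^*$.}
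\end{itemize}
Also, if an active member is the half $D_i$ itself, then $i$ is late and $e_i$ is
not special. So $e_i$ is not closed on both sides.

\begin{lemma}\label{lem:side}
Suppose that two active members have west chords $f$ and $f'$, hanging from
columns $u$ and $u'$, where $u'=u$ or $u'$ is west of $u$. Then $f$ is special.
\end{lemma}
\begin{proof}
Both anchors meet $u$, so both bases do. The anchors leave $u$ westwards by
different chords, one of which is $f$. By $(*)$ both chords are in $T^*$.
\end{proof}

\begin{lemma}\label{lem:rect}
A packing whose frame is a rectangle has at most two active members.
\end{lemma}
\begin{proof}
Suppose there are three. A member that is a half has its chord closed on both
sides, so it is not active. Thus the three sit at three corners. The middle one
shares each of its two sides with another. By Lemma~\ref{lem:side} both of its
chords are special, a contradiction.
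\end{proof}

Stars need more work. An active window \emph{claims} the west side if it has a
non-special west chord, or if it is a western half of a horizontal chord. The
other three sides are treated in the same way. Every active window claims a side.
One that claims only one side is an elbow with exactly one special chord; we call
it a \emph{fan}.

\begin{lemma}\label{lem:claim}
In a star with at least three essential windows, no side is claimed twice.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:side}, we need only consider the case when the west side is
claimed by a half $D_i$ of a horizontal chord. The chord $e_i$ is not west-closed,
and all columns crossing it are in $B$. So the pocket chord $f$ of the anchor is
an edge of $B$. The base does not cross $f$, so no other anchor does. Hence a
second such half is impossible: of two pocket chords on $B$, the anchor reaching
further west crosses both.

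If another active window has a west chord, this chord hangs from a column east of
$f$. Both anchors meet that column and leave it westwards by different chords. By
$(*)$ the west chord is special.
\end{proof}

By symmetry, it suffices to discuss fans that lie northwest of the own cell and
have a special west chord $f$. For fixed $f$, the elbows of this shape form a
chain $W_1\supset W_2\supset\cdots$. All their necks have the same south chord
$e$. Let $e(j)$ be the horizontal chord of $W_j$.

Mark a column $u\in\Gamma(e)$ if it is incident with a special vertical chord, or
it is an end of $\Gamma(e')$ for a special horizontal chord $e'$, or some branch
row meets $u$ and does not continue eastwards from $u$ along $\Gamma(e)$. Adding
$\Gamma(e)$ to $T^*$ and counting as before shows that $\cO(h)$ columns are
marked. A fan $W_m$ of a star is \emph{removable} if a marked column lies in $B$
and equals the own column $v$ or is east of it.

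\begin{lemma}\label{lem:fan}
In a star with at least three essential windows, at most two active windows are
not removable fans.
\end{lemma}
\begin{proof}
Let $W_m$ be a fan as above that is not removable. We first show that no active
window $U$ lies east of $v$. Let $u_1$ be the east end of $B\cap\Gamma(e)$. No
column from $v$ to $u_1$ is marked. So every branch row in $A$ follows
$\Gamma(e)$ past $u_1$, through a non-special east chord $f_1$.

If $U$ has an east chord other than $f_1$, or is a half of a horizontal chord,
then its anchor leaves the columns of its base somewhere from $v$ to $u_1$. By
$(*)$ it does so through a pocket chord, which marks a column. If $U$ has the
chord $f_1$, it lies north of the own row. A north chord of $U$ would have its
west end between $v$ and $u_1$, so it would not be special. Thus $U$ claims the
north side, whether or not it has a north chord. But $W_m$ claims that side, which
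contradicts Lemma~\ref{lem:claim}.

Now suppose three active windows are not removable fans. One of them claims a
single side, so we may assume that it is $W_m$. Then the east side is unclaimed.
Hence all three are fans, claiming north, west and south. By the argument above,
the fan claiming west forces all active windows to lie on one side of the own
row. This is false for the other two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We decide whether a potential of mass $k$ exists. Try every assignment from
Theorem~\ref{thm:zones}. Also guess the values on the $\cO(h^2)$ other orbits of
essential blocks that are not active.

Next consider each of the $\cO(h)$ chains $W_1\supset W_2\supset\cdots$ of fans.
Call $j$ a \emph{restart} if $j=1$, or $W_{j-1}\setminus W_j$ is infinite, or a
marked column crosses $e(j-1)$ but not $e(j)$. Only $\cO(h)$ essential halves hang
off $\Gamma(f)$, so there are $\cO(h)$ restarts.

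Let $p_j$ be the cell diagonally southeast of the neck of $W_j$. Then $W_j$ is one
of its windows. For $j>1$, let $\cQ_j$ consist of $\ol{W_{j-1}}$ and the windows of
$p_j$ inside $W_{j-1}$. This is a packing, because every cell side on the
boundary of $W_{j-1}$ belongs to a cell of $V(p_j)$. If $j$ is not a restart, its
other members are finite, so
\[
 \bud(\cQ_j)=\pi(W_{j-1})-\pi(W_j)+\text{a known constant}.
\]
For each restart $j_0$, guess $\pi(W_{j_0})$. Guess also the first $j>j_0$ before
the next restart with $\bud(\cQ_j)\ge1$, if there is one. Impose this inequality,
and impose $\bud(\cQ_{j'})=0$ for the earlier $j'>j_0$ (for all $j'$ before the
next restart, if there is no such $j$). These equations determine $\pi(W_{j'})$.

Let $W_m$ be a removable fan of a target $p$, and let $j_0\le m$ be the last
restart up to $m$. The marked column witnessing removability does not cross
$e(m)$, so it does not cross $e(j_0)$ either. Hence all columns that cross
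$e(j_0)$ east of $f$ belong to $V(p)$.

Suppose the guessed $j$ satisfies $j\le m$. Then $V(p)$ contains
$V(p_j)\cap W_{j-1}$, and no window of $p$ meets both $W_{j-1}$ and its complement.
So every window of $p$ is inside a member of $\cQ_j$. By~\eqref{eq:mono}, the
inequality of $p$ follows from $\bud(\cQ_j)\ge1$ and the inequalities of the
rectangles, and we discard it. In the remaining case $\pi(W_m)$ is known.

By Lemmas~\ref{lem:rect} and~\ref{lem:fan}, every remaining condition has the form
$\pm x\pm y\le c$ or $\pm x\le c$, in integer unknowns of polynomial size. With a
Boolean variable for each statement $x\le c$, this is an instance of 2-SAT, which
is solvable in polynomial time~\cite{APT}. Every solution is a potential. If a
potential exists, some guess has a solution. There are $N^{\cO(h^2+h\log N)}$
guesses, and Theorem~\ref{thm:potential} completes the proof.
\end{proof}

The logarithm in the exponent comes only from Lemma~\ref{lem:lanes}. We do not
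know whether it can be avoided.

\begin{problem}
Is the $r$-star cover problem solvable in polynomial time for two holes?
\end{problem}

\appendix
\section{Proofs postponed from Section~\ref{sec:prelim}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:windows}]
(a) The boundary of a star consists of four staircases, separated by the ends of
its own row and column. These ends lie on the wall, as does every reflex corner of
a convex set. So each maximal boundary arc off the wall has at most one corner.
Since $X$ is simply connected, each arc cuts off a component of its own. A
straight arc is a chord. If an arc has a corner, the rectangle spanned by its ends
is a neck, because its other two sides run through the interior of the star.

(b) Let $F$ be the set of cells of the quadrant $Q$ whose row and column both
leave $Q$. It is convex and is bounded inside $Q$ by one staircase. As in (a), the
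components of $Q\setminus F$ are halves and elbows. Their convex hulls are
pairwise disjoint halves and wedges. Lines inside $Q$ miss $F$, so each line or
half inside $Q$ lies in one component. A star inside $Q$ is the hull of its own
row and column, so it lies in the hull of one component. Finally, blocks are
connected unions of objects.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
Let $a,b$ cross a horizontal chord $e$, with the union north of $e$. Neither $a$
nor $b$ is a half of a horizontal chord, since such a half would meet every
object crossing $e$. So they contain columns $v_a,v_b$ crossing $e$. For a star
take its own column, and for a half take the one nearest to the other object. Say
$v_a$ is west of $v_b$. Let $R$ be the highest rectangle standing on $e$ whose
extreme columns are $v_a$ and $v_b$. Let $u$ be a column of $R$ that ends in its
top row.

Suppose an object north of $e$ contains a cell of $R$. It contains no column of
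$R$, so it is a half containing the row of that cell, or a star whose own column
misses $R$. Either way it meets $v_a$ or $v_b$. If the cell is in $u$, the object
contains a row through $R$ and meets both.

So we may assume that the union misses $u$. Then it lies in one half $D$ hanging
off $u$. By symmetry, assume that $v_a\not\subseteq D$. Both $a$ and $b$ meet $D$.
If $a$ were a half, we would have $u=v_a$ and $D\subseteq a$, so $a$ is a star.
Let $c$ be a cell of $a$ in an object $O$ of the union. The row of $c$ meets $v_a$,
hence $u$, so it is a row of $R$. If $c$ were west of $v_a$, then $u=v_a$, and $b$
would meet $v_a$ on its way to $D$. As $a$ misses $v_b$, it follows that $c\in R$.
Since $O\subseteq D$ misses $v_a$, it meets $v_b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perfect}]
By the strong perfect graph theorem~\cite{CRST}, it suffices to exclude induced
cycles of length at least $5$, and complements of odd cycles of length at least
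$7$.

Consider an induced cycle of at least four objects. Two of them are separated by
a chord $e$, say horizontal. The objects crossing $e$ form at least two maximal
arcs of the cycle, which we call groups. As in the last proof, each group contains
a column crossing $e$. If there were three groups, the middle one of three such
columns would separate the other two. But the cycle joins those two by an arc that
is disjoint from the middle group. So there are two groups. By
Lemma~\ref{lem:bridge}, each of the two remaining arcs is a single object.

An object crossing $e$ contains both cells at $e$ of every column of $\Gamma(e)$
that it meets. So the two groups meet disjoint parts of $\Gamma(e)$, and a
vertical chord separates them. The same argument for this chord shows that each
group is a single object. Thus the cycle has length $4$. A longer induced cycle of
stars and blocks would give one of objects: replace each block by its objects,
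and take a shortest cycle visiting these connected families in the same cyclic
order.

Now suppose that the disjointness graph has an induced cycle of odd length
$m\ge7$. Choose it with the fewest elbows. If there is none, all its sets are
convex. Colour each edge by a tree, $T_H$ or $T_V$, in which the two sets have
disjoint projections. Intersection graphs of subtrees have no induced $4$-cycle,
so edges at cyclic distance $(m-1)/2$ have different colours. These pairs form an
odd cycle, which is impossible.

So the cycle is $x,y,z_1,\dots,z_t,y'$, where $x=D\cup D'$ is an elbow and $t\ge4$
is even. Replace $x$ by $D$, $D'$ and $\ol x$. By minimality, the new disjointness
graph has no odd induced cycle of length at least $5$, and neither has its
complement. In it, $D$ and $D'$ are non-adjacent, and their common neighbours on
the induced path $y,z_1,\dots,z_t,y'$ are exactly its ends. The path has odd
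length at least $5$. The Roussel--Rubio lemma (\cite{RR}; see \cite[2.1]{CRST})
states that then, up to exchanging $D$ and $D'$, the only other neighbour of $D$
on the path is $z_1$, and the only other neighbour of $D'$ is $z_t$. Each $z_i$
meets $y\cup y'\subseteq\ol x$. So $\ol x,D,z_1,\dots,z_t,D'$ is an induced cycle
of length $m$, a contradiction.
\end{proof}

\section{Proof postponed from Section~\ref{sec:pot}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:node}]
Suppose that the frame is not a rectangle. Then it has a \emph{lip}: a cell $c$
with a vertical and a horizontal neighbour in the frame, such that the row $r$ of
the first misses the column $v$ of the second. Say these neighbours are north and
west of $c$. From the northwest corner $o$ of $c$, a chord $e$ runs east and a
chord $f$ runs south. Let $D$ be the south half of $e$.

Let $Q$ be a half or quadrant that contains one of the free lines $r,v$ and misses
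the other. If every member lies inside or outside $Q$, then some block splits the
packing, by Lemma~\ref{lem:windows}(b). We find such a $Q$.

If no member crosses $e$, take $Q=D$. Otherwise let $U$ cross $e$. Both rows at $e$
are free, so they cross the vertical chord $f_U$ on the boundary of $U$. The member
$U$ does not contain both $c$ and its north neighbour, since $o$ would then lie
inside a side of a neck. So along $e$ it occupies exactly the part east of $f_U$.
In particular, no other member crosses $e$. Let $e_U$ be the horizontal chord on
the boundary of $U$, if there is one.

\medskip\noindent\textbf{Case 1: $e_U$ is absent or north of $e$.}
Take for $Q$ the part of $D$ west of $f_U$.

\medskip\noindent\textbf{Case 2: $U$ is an elbow and $e_U$ is south of $e$.}
Both rows at $e$ pass through the neck of $U$. So the west chord $f'$ of the neck
crosses $e$. Take for $Q$ the part of $D$ west of $f'$. It misses $U$. Another
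member crossing $f'$ has an object that meets the neck and misses $U$. This object
is a star whose own row is north of the neck, so the member is not inside $D$.
Since that member does not cross $e$, it misses $Q$.

\medskip\noindent\textbf{Case 3: no lip, in any orientation, admits one of the
choices above.}
Then $U$ is a wedge lying northeast of its corner $z$, and $z$ is south of $e$. By
the symmetry exchanging $e$ and $f$, a wedge $U'$ crosses $f$. It lies southwest of
its corner $z'$, which is east of $f$.

All rows along $f_U$ between $e$ and $z$ meet $v$. Otherwise, take the first chord
along $f_U$ whose north row meets $v$ and whose south row does not. Its west end
is a lip, and Case~1, reflected, applies to it. Similarly, all columns along the
horizontal chord of $U'$ between $f$ and $z'$ meet $r$. So $o$ spans a rectangle
with each of $z$ and $z'$. If $z$ were strictly west and strictly south of $z'$,
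the wedges would intersect. By symmetry, assume that $z'$ is not east of $z$.

Let $R$ be the rectangle spanned by $o$ and $z'$. An object meeting $R$ and
crossing neither $e$ nor $f$ is a star with own column east of $R$ and own row
south of $R$. Such a star meets $U'$. So no member other than $U$ and $U'$ meets
$R$.

Let $f'$ be the chord that crosses $e$ along the east side of $R$, and let $Q$ be
the part of $D$ west of $f'$. It misses $U$. It contains $U'$: a row of $U'$ could
cross $f'$ only if $f'$ reached $z'$, and then $f'$ bounds $U'$. Any other member
inside $D$ that crosses $f'$ meets the east column of $R$, either in $R$ or in
$U'$. Both are impossible.
\end{proof}

\section{Proof postponed from Section~\ref{sec:zones}}\label{app:C}

\begin{proof}[Proof of Lemma~\ref{lem:lanes}]
The \emph{span} of a column is the interval of rows of $v_0$ that meet it. For a
star $q$, let $K(q)=[q^-,q^+]$ be the span of its own column, and let its
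\emph{side} be the side of $v_0$ on which that column lies. For a link $z$, let
$M(z)\supseteq K(z)$ be the span of the column of $z$ nearest to $v_0$. Two
intervals \emph{interlace} if they meet and neither contains the other. The
following facts come from convexity, and we use them without further mention.
\begin{itemize}
\item Spans of columns on the same side do not interlace.
\item Two bars meet if and only if their spans do. So the bars of a lane are
linearly ordered.
\item A link $z$ meets a bar $w$ if and only if $K(z)\cap K(w)\ne\emptyset$ and
$\rho(w)\in M(z)$. In a step from $a$ to $b$, we have $K(z)\supseteq[a^+,b^-]$ and
$M(z)\supseteq[\rho(a),\rho(b)]$.
\item The span of a bar or link contains no own row of another bar of its lane.
\end{itemize}

\medskip\noindent\textbf{Claim 1.} \emph{Let $w\in J$ and $b\in I$ be bars of
different lanes, with own rows among the $L$ rows. Suppose that
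$\rho(w)\le\rho(b)$, and that both rows lie in both spans. Then $b^-<w^-$ and
$b^+<w^+$. In particular, the bars are on opposite sides and $\rho(w)\ne\rho(b)$.}

Suppose that $w^-\le b^-$, and consider steps over the chord just before
$\rho(w)$. None ends in $I$: earlier bars of $J$ do not reach $b$, and a link of
$J$ reaching $b$ would meet $w$. None ends after $w$ in $J$: earlier bars of $I$
end before $\rho(w)$, and a link would have $\rho(b)$ in its span. So both steps
end at $w$, a contradiction. The second inequality follows by reversing the order.

\medskip
We will delete at most $60$ lanes so that the rest have eight disjoint rounds. The
first four or the last four then lie within $L/2$ rows, and the lemma follows by
induction.

First we find a chord $e$ after the first round and before the fourth that no bar
of the east side crosses. Try the chord just after the first round. If such bars
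cross it, take instead the chord just after the largest of their spans. This span
cannot contain two rounds. The bars crossing $e$ now have nested spans.

If at most $33$ lanes have a bar crossing $e$, delete them. Otherwise, among the
$33$ outermost of these bars, $17$ have their own row on the same side of $e$.
Reversing the order if necessary, assume that it is before $e$, and delete the
other $16$ lanes.

In each remaining lane, consider the first bar with own row after $e$. Let
$w_1,\dots,w_{17}$ be those with the latest own rows $\rho_1<\dots<\rho_{17}$, and
let $J_1,\dots,J_{17}$ be their lanes. None of them crosses $e$, since the $17$
outermost lanes would otherwise have later own rows. Let $x_j$ be the bar
preceding $w_j$ in $J_j$, so that $\rho(x_j)<e<w_j^-$. Below, $I$ and $I'$ are
other remaining lanes. Each has an own row between $e$ and $\rho_1$.

\medskip\noindent\textbf{Claim 2.} \emph{The lane $I$ has a bar $b$ with
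$\rho_j\in K(b)$. If $\rho(b)<\rho_j$, then $w_j^-<b^-$, and $b,w_j$ are on
opposite sides. If $\rho(b)>\rho_j$ and $a$ precedes $b$ in $I$, then $b,x_j$ are
on the same side and}
\begin{equation}\label{eq:order}
 e<\rho(a)\le a^+<x_j^+<b^-<w_j^- .
\end{equation}

Write $J,w,x$ for $J_j,w_j,x_j$. Suppose first that $\rho(b)<\rho_j$ and
$\rho_j\in K(b)$ for some $b\in I$. Then $\rho(b)>e$. If $\rho(b)<w^-$, consider
steps over the chord just after $\rho(b)$. An earlier bar of $I$ does not reach
$w$, and a link from it would have $\rho_j$ in its span. A bar of $J$ up to $x$
does not reach past $b$, and a link from it would meet $b$. So both steps start at
$b$, which is impossible. Hence $\rho(b)\in K(w)$, and Claim~1 applies.

Otherwise let $a$ be the last bar of $I$ with own row before $\rho_j$. Then
$e<\rho(a)\le a^+<\rho_j$. Consider steps over the chord just before $\rho_j$. The
link $z$ of a step within $J$ has $\rho(a)\in M(z)$, so $K(z)$ misses $K(a)$. If
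$K(a)$ precedes $K(z)$, then $a^+<x^+$. In that case $\rho(a)\in K(x)$, so the step
must start at $x$.

If both steps ended in $J$, one would end after $w$. It would use a link with
$\rho_j$ in its span, so it would start at $x$, and $a^+<x^+$. The other step could
then neither start in $I$ nor use a link. So some step ends at a bar $b\in I$. It
starts at a bar of $J$ up to $x$, or it uses a link of $J$ whose span misses
$K(w)$. Either way $b^-<w^-$. Thus $\rho_j\in K(b)$, and $b$ is the successor of
$a$.

The other step therefore ends in $J$. Since $a^+<w^-$, it uses a link $z$, and
$a^+<x^+$. Now $K(z)$ contains $x^+$ and $w^-$ but not $\rho(a)$, so it interlaces
$K(x)$. Also $M(z)$ contains $\rho(a)$ and $w^-\in K(b)$ but not $\rho(b)$, so it
interlaces $K(b)$. Hence $x$ and $b$ are on the same side. As $K(x)$ starts before
$K(b)$ and does not contain it, $x^+<b^-$.

\medskip\noindent\textbf{Claim 3.} \emph{For $j<i$, no bar $b\in I$ has
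$\rho_j,\rho_i\in K(b)$ and $\rho(b)<\rho_j$.}

Otherwise, by Claim~2, $w_j$ and $w_i$ both start before $b$ and are on the side
opposite to $b$. In particular $\rho_j\in K(w_i)$. Claim~1 gives
$\rho_i\notin K(w_j)$, so $K(w_j)\subset K(w_i)$. Consider steps over $e$ for
$J_j$ and $J_i$. None ends after $w_i$ in $J_i$, since a star of $J_j$ other than
$w_j$ would have $\rho_j$ in its span. A step ending in $J_j$ needs a link
$z\in J_i$, whose span contains $w_j^-\in K(w_i)$. So $M(z)$ starts before $e$ and
contains $\rho_j$ but not $\rho_i$. It then interlaces both $K(w_i)$ and $K(b)$,
which is impossible. So both steps end at $w_i$, a contradiction.

\medskip\noindent\textbf{Claim 4.} \emph{For $j<i$, at most one lane $I$ has a bar
$b$ with $\rho_j,\rho_i\in K(b)$ and $\rho(b)>\rho_i$.}

Suppose that $b\in I$ and $b'\in I'$ are two such bars, preceded by $a$ and $a'$.
Then~\eqref{eq:order} holds for both lanes and both indices. The bars
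$b,b',x_j,x_i$ are all on one side, say the west.

We first find a column whose span $K^*$ starts before $e$ and contains $b^-$ but
not $\rho_i$. By~\eqref{eq:order}, both steps over $e$ for $J_j$ and $J_i$ use
links, whose spans contain $b^-$. If one starts before $x_j$ or $x_i$ in the
respective lane, take the span of its link. Otherwise there are links $y\in J_i$
from $x_j$ and $y'\in J_j$ from $x_i$. Since $\rho_j\in M(y')$, the span of $y'$
misses $K(w_j)$, so $w_i^-<w_j^-$. Then $K(y)$ meets $K(w_i)$, and we take
$K^*=M(y)$. In either case $K^*$ interlaces $K(b)$, so its column is on the east.
Note that $K^*$ contains $\rho(a)$, $\rho(a')$ and $x_j^+$.

Now consider steps for $I$ and $I'$ over the chord just after $x_j^+$.
By~\eqref{eq:order}, both use links whose spans contain the two rows at this
chord. The span of a link on the west would contain $K(x_j)$, hence $\rho(a)$ and
$\rho(a')$. So each link $z$ is on the east. As $M(z)$ contains $x_j^+$ and
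$\rho_i$, it contains $K^*$.

By symmetry let $a^+\le a'^+$. A link in $I'$ would have $a'^+$ in its span, and
would meet $a'$. So both links are in $I$, and one of the steps ends after $b'$.
The span of its link contains $x_j^+$ and $\rho_i$. It therefore contains $K^*$,
and so $\rho(a)$, a contradiction.

\medskip
Finally, let $j\in\{1,3,\dots,15\}$. By Claim~2, each lane $I$ has a bar whose
span contains $\rho_{j+1}$. By Claims~1, 3 and~4, its own row lies strictly between
$\rho_j$ and $\rho_{j+2}$, with at most one exceptional lane for each $j$. Delete
the exceptional lanes and $J_1,\dots,J_{17}$. At most $33+17+8<60$ lanes have been
deleted in all, and the others have eight disjoint rounds.
\end{proof}

\end{document}
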